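\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bJ}{\mathbb{J}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\angles}[1]{\langle#1\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
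\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Nonlocal eigenvalue problems in arbitrary open sets]{Blow-up in nonlocal eigenvalue problems: arbitrary open sets, measure data and sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\cL v-\lambda v=g$ with singular boundary data as $\lambda$ approaches the Dirichlet spectrum of a nonlocal operator $\cL$. Chan, G\'omez-Castro and V\'azquez proved a Fredholm alternative for this problem in bounded $C^{1,1}$ domains. For the restricted fractional Laplacian and comparable operators we prove it in every open set, bounded or not. The data are measures, and the remainder is controlled pointwise with a constant that depends on the set only through a spectral gap.

The main tool is a domain-independent bound for the Green function $\cG_\lambda$ of $\cL-\lambda$ on the whole resolvent set. For $0\le\lambda<\lambda_1$ it gives $\cG_\lambda\le C(1-\lambda/\lambda_1)^{-2-n/(2s)}\cG_0$, and this exponent is optimal.

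For non-negative data we characterise global blow-up at the first eigenvalue. In $C^{1,1}$ domains we find its rate, with the exact constant for both the restricted and the spectral fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, let $s\in(0,1)$ and write $\delta(x)=\dist(x,\p\Omega)$. A nonlocal operator $\cL$ of order $2s$, such as the restricted (RFL) or the spectral (SFL) fractional Laplacian, may have positive harmonic functions that are infinite on $\p\Omega$. The function $(1-|x|^2)_+^{s-1}$ is an example for the RFL in the unit ball. The strength of such a singularity can be prescribed through a weighted trace $B$, see \cite{A,AD,AGV}. This leads to the problem
\begin{equation}\label{eq:main}
\begin{cases}
\cL v-\lambda v=g&\text{in }\Omega,\\
Bv=h&\text{on }\p\Omega,
\end{cases}
\end{equation}
with zero exterior values when the operator requires them.

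Chan, G\'omez-Castro and V\'azquez \cite[Theorem 2.6]{CGV} describe its solution $v_\lambda$ as $\lambda$ tends to an eigenvalue. They assume that $\Omega$ is bounded and $C^{1,1}$, that the Green function has two-sided power bounds and a normal derivative, that $g$ is a locally bounded function in a weighted $L^1$ space, and that $h$ is continuous. They show that $v_\lambda$ either converges or blows up on a set of positive measure, and they bound its regular part in weighted $L^1$ and on compact sets. For $g\ge0$ and $h>0$ they obtain $\inf_\Omega v_\lambda\to+\infty$ as $\lambda\nearrow\lambda_1$. Measure data and the behaviour of the Green function of $\cL-\lambda$ are among their open problems.

\medskip
\noindent{\bf Problem and type of results.}
We ask which of these hypotheses are needed, and how fast the blow-up is. Let $w$ be the solution for $\lambda=0$, and let $W$ be the one with data $|g|,|h|$. Our main result, Theorem \ref{thm:blow}, says that near an isolated point $\lambda_*$ of the spectrum
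\[
\Big|v_\lambda-w-\frac{\Phi}{\lambda_*-\lambda}\Big|\le C_*W\quad\text{in all of }\Omega,
\]
where $\Phi$ is the spectral projection of the data. It holds for the operators of \cite{CGV}, now with measure data, and it goes further in three directions.
\begin{itemize}
\item For the RFL and comparable operators, \emph{no geometric hypothesis on $\Omega$ is needed}. The set may be irregular, disconnected or unbounded, and there may be essential spectrum. The constant $C_*$ depends on $\Omega$ only through the relative spectral gap at $\lambda_*$.
\item For non-negative data, the sufficient condition for global blow-up is replaced by a necessary and sufficient one.
\item In $C^{1,1}$ domains we obtain the rate (Theorem \ref{thm:rate}). For $g\ge0$ and $\inf h>0$, the infimum of $v_\lambda$ is asymptotic to an explicit multiple of $(\lambda_1-\lambda)^{-(1-s)}$ for the RFL, and of $(\lambda_1-\lambda)^{-(2-2s)/(3-2s)}$ for the SFL.
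\end{itemize}
The first point rests on a bound for the Green function $\cG_\lambda$ of $\cL-\lambda$ on the whole resolvent set (Theorem \ref{thm:lin}). For the RFL in any open set, a special case is
\begin{equation}\label{eq:sharp}
\cG_0\le\cG_\lambda\le C(n,s)\Big(1-\frac{\lambda}{\lambda_1}\Big)^{-2-\frac n{2s}}\cG_0,\qquad 0\le\lambda<\lambda_1 .
\end{equation}
The exponent is optimal for all $n$ and $s$. For the Laplacian and the SFL no such comparison holds, even in a strip.

\medskip
\noindent{\bf Related work.}
After \cite{CGV}, Grubb \cite{Gr} proved Fredholm solvability of \eqref{eq:main} for complex $\lambda$ and pseudodifferential operators. She works in $L^q$-based spaces on bounded $C^{1+\tau}$ domains with $\tau>2s+1$. Bio\v{c}i\'c and Wagner \cite{BW} treat boundary measures for operators of spectral type in bounded $C^{1,1}$ domains. The harmonic functions of the RFL in arbitrary open sets were classified by Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}.

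Below $\lambda_1$, comparisons of $\cG_\lambda$ with $\cG_0$ belong to perturbation theory and conditional gauge theory \cite{CS,P,H,FNV}. Iterated Green functions, and their use near an eigenvalue, appear for local operators in \cite{GS,SS}; Theorem \ref{thm:lin}(1) adapts that method. On a fixed set, intrinsic ultracontractivity also bounds $|\cG_\lambda|/\cG_0$, with a constant depending on the set. The RFL has this property in bounded sets \cite{Ku}, but it can fail in unbounded ones even when the spectrum is discrete \cite{Kw}. What is new in Theorem \ref{thm:lin}, to our knowledge, is its validity for all open sets and the whole resolvent set, the uniform constant, and the optimal exponent.

The proofs borrow several ideas. Measuring boundary decay by the torsion function through a cut-off argument comes from \cite{BKK}, and Proposition \ref{prop:kernel} is a relative of the heat kernel factorisations in \cite{BGR,CKSV}. Its lower bound uses Meyer's device of removing jumps. Lemma \ref{lem:loc} combines the IMS localisation formula with Sj\"ostrand's approach \cite{Sj} to off-diagonal decay of inverses; see also \cite{J,GK}.

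\section{Preliminaries, definitions and statement of results}

\subsection{The operator}
Throughout, $\nu=n+2s$ and $\cL$ is a non-negative self-adjoint operator in $L^2(\Omega)$ with spectrum $\Sigma$. We put $\lambda_1=\inf\Sigma$ and $d_\Sigma(\lambda)=\dist(\lambda,\Sigma)$. The kernel of $\bG_\lambda=(\cL-\lambda)^{-1}$ is denoted by $\cG_\lambda$. We consider two classes.

\begin{enumerate}
\item[(A)] $\Omega$ is bounded, $n>2s$, and $\cL$ has a symmetric Green function such that, for some $\gamma\in(0,1]$,
\begin{equation}\tag{K1}\label{K1}
\cG_0(x,y)\asymp\frac1{|x-y|^{n-2s}}\Big(\frac{\delta(x)}{|x-y|}\wedge1\Big)^\gamma\Big(\frac{\delta(y)}{|x-y|}\wedge1\Big)^\gamma .
\end{equation}
\item[(B)] $\Omega$ is any non-empty open set, $n\ge1$, and $\cL$ is the Friedrichs extension from $C_c^\infty(\Omega)$ of
\[
Lu(x)=\mathrm{P.V.}\int_{\R^n}\big(u(x)-u(x+z)\big)j(z)\,dz,
\]
where $j$ is even and $\Lambda^{-1}\le|z|^\nu j(z)\le\Lambda$.
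\end{enumerate}
Class (A) is that of \cite{CGV}, without smoothness of $\p\Omega$.\footnote{That paper also allows $n=1<2s$. Then \eqref{K1} makes $\cG_0$ vanish on the diagonal, which contradicts $\bG_0\ge0$ by the Cauchy--Schwarz inequality for indicators of two small intervals.} Class (B) contains the RFL. Its quadratic form is $\cE(u,u)=\frac12\iint(u(x)-u(y))^2j(x-y)\,dx\,dy$.

We fix a reference operator $\bG$, with kernel $\cG$, and a weight $\phi$:
\[
\bG=\bG_0,\quad\phi=\delta^\gamma\quad\text{in (A)},\qquad\qquad
\bG=\bG_{-1},\quad\phi=\bG_{-1}(1)\quad\text{in (B)}.
\]
We also set $q(x)=(1+|x|^2)^{-\nu/2}$, $q_y=q(\cdot-y)$ and $\omega=\phi q$.

\subsection{Large $\cL$-harmonic functions and notion of solution}
Assume $\lambda_1>0$. By a \emph{Martin kernel} we mean a Borel function $\cM:\Omega\times Z\to[0,\infty)$, with $Z\subset\p\Omega$ Borel, such that each $\cM(\cdot,z)$ is a pointwise limit of functions $c_k\cG_0(\cdot,y_k)$ with $c_k>0$ and $y_k\to z$. We write $\bM h=\int_Z\cM(\cdot,z)\,dh(z)$. There are two main examples.
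\begin{itemize}
\item In class (A), take $Z=\p\Omega$ under the second hypothesis of \cite{CGV}:
\begin{equation}\tag{K2}\label{K2}
\cM(x,z)=\lim_{\Omega\ni y\to z}\frac{\cG_0(x,y)}{\delta(y)^\gamma}\quad\text{exists for all }x\in\Omega,\ z\in\p\Omega .
\end{equation}
\item For the RFL in any open set, $\cM(x,z)=\lim_{y\to z}\cG_0(x,y)/\cG_0(x_0,y)$ exists, where $x_0\in\Omega$ is fixed. Every non-negative harmonic function with zero exterior data equals $\bM h$ for a unique finite measure $h\ge0$ on the set $Z$ of accessible boundary points \cite[Theorems 2 and 3]{BKK}.
\end{itemize}

\begin{defn}
Signed Radon measures $g$ on $\Omega$ and $h$ on $Z$ are \emph{admissible} if
\[
W:=\bG_0|g|+\bM|h|<\infty\quad\text{a.e. in }\Omega .
\]
We then put $w=\bG_0g+\bM h$. A \emph{solution} of \eqref{eq:main} is a function $v\in L^1(\Omega;\omega)$ such that $v=\lambda\bG_0v+w$ a.e.
\end{defn}
We shall see that $w\in L^1(\Omega;\omega)$ and that $\bG_0$ is bounded on this space. By Fubini's theorem, the definition agrees with the weak-dual formulation of \cite{CGV} in their setting.

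\subsection{General linear theory}
Define
\[
N_0=2+\frac n{2s},\qquad
N_1=\begin{cases}N_0&\text{if }s<\frac12,\\ \text{any fixed number}>N_0&\text{if }s=\frac12,\\ n+2s+1&\text{if }s>\frac12.\end{cases}
\]

\begin{thm}[The Green function of $\cL-\lambda$]\label{thm:lin}
Let $a>0$ and $\lambda\in\mathbb C\setminus\Sigma$ with $|\lambda|\le a$. Then $\bG_\lambda$ is an integral operator, and the following hold.
\begin{enumerate}
\item In class (A), $|\cG_\lambda|\le C(\cL,a)\,(1+d_\Sigma(\lambda)^{-1})\,\cG_0$.
\item In class (B), for every open set $\Omega$,
\begin{equation}\label{eq:lin}
|\cG_\lambda|\le C(n,s,\Lambda,N)\Big(1+\frac a{d_\Sigma(\lambda)}\Big)^{N}\cG_{-a},
\end{equation}
where $N=N_0$ if $\lambda\in(-\infty,\lambda_1)$, and $N=N_1$ otherwise.
\item The RFL satisfies \eqref{eq:sharp}. For every $n$ and $s$, the upper bound in \eqref{eq:sharp} fails if $N_0$ is replaced by a smaller number, even among finite unions of balls.
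\end{enumerate}
\end{thm}

\begin{remark}
Take the SFL, or the Laplacian ($s=1$), in $\R\times(0,\pi)$, where $\lambda_1=1$. Write $\lambda\in(0,1)$ as $(1-\kappa^2)^s$. The function $f=e^{\kappa x_1}\sin x_2$ satisfies $\lambda\bG_0f=f$, so $\bG_\lambda f=\sum_{l\ge0}\lambda^l\bG_0^{l+1}f\equiv+\infty$. Hence $\cG_\lambda/\cG_0$ is unbounded for every $\lambda\in(0,\lambda_1)$.
\end{remark}

\subsection{Inhomogeneous eigenvalue problem}
For an isolated point $\lambda_*>0$ of $\Sigma$, let $P$ be its spectral projection and put
\[
d_*=\lambda_*\wedge\dist(\lambda_*,\Sigma\setminus\{\lambda_*\}).
\]
We will show that $P$ extends continuously to $L^1(\Omega;\omega)$.

\begin{thm}\label{thm:blow}
Let $\cL$ be of class (A) or (B) with $\lambda_1>0$, and let $g,h$ be admissible. In (2)--(4), let $\lambda_*$ be an isolated point of $\Sigma$ and $\Phi=\lambda_*Pw$.
\begin{enumerate}
\item (Existence and uniqueness) For each $\lambda\in\mathbb C\setminus\Sigma$, problem \eqref{eq:main} has exactly one solution, $v_\lambda=w+\lambda\bG_\lambda w$. It satisfies $|v_\lambda|\le C(\cL,\lambda)W$.

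\item (Global pointwise expansion) For $0<|\lambda-\lambda_*|\le d_*/4$,
\begin{equation}\label{eq:exp}
v_\lambda=\frac{\Phi}{\lambda_*-\lambda}+w+r_\lambda,\qquad|r_\lambda|\le C_*W\quad\text{in }\Omega .
\end{equation}
In class (A), $C_*=C(\cL,\lambda_*)$. In class (B), $C_*=C(n,s,\Lambda,N_1)(\lambda_*/d_*)^{N_1}$. If $\Omega$ is bounded, then for every $\eps>0$ also
\begin{equation}\label{eq:small}
|r_\lambda|\le\eps W+C(\cL,\lambda_*,\eps)\angles{W,\phi}\phi .
\end{equation}

\item (Fredholm alternative)
\begin{enumerate}
\item If $\Phi=0$, there is a solution $v_*$ for $\lambda=\lambda_*$ such that
\[
|v_\lambda-v_*|\le C_*\frac{|\lambda-\lambda_*|}{d_*}W\qquad\text{for }0<|\lambda-\lambda_*|\le d_*/4 .
\]
The set of all solutions for $\lambda=\lambda_*$ is $v_*+P(L^1(\Omega;\omega))$.
\item If $\Phi\ne0$, there is no solution for $\lambda=\lambda_*$. As $\lambda\to\lambda_*$, $|v_\lambda|\to\infty$ a.e.\ on $\{\Phi\ne0\}$, and $v_\lambda$ stays bounded at a.e.\ point of $\{\Phi=0\}$. For the RFL and $\lambda_*$ of finite multiplicity, $|v_\lambda|\to\infty$ a.e.\ in $\Omega$.
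\end{enumerate}

\item (Global blow-up) Let $\lambda_*=\lambda_1$, with normalised eigenfunction $\varphi_1>0$. Let $g,h\ge0$ and $w\not\equiv0$. For $\lambda_1-d_*/4\le\lambda<\lambda_1$,
\begin{equation}\label{eq:two}
\frac1{1+C_*}\le\frac{v_\lambda}{w+\Phi/(\lambda_1-\lambda)}\le1+C_*\quad\text{in }\Omega .
\end{equation}
Consequently,
\begin{equation}\label{eq:iff}
\lim_{\lambda\nearrow\lambda_1}\inf_\Omega v_\lambda=+\infty
\quad\Longleftrightarrow\quad
\lim_{t\searrow0}\ \inf_{\{\varphi_1<t\}}w=+\infty .
\end{equation}
If $\Omega$ is bounded, the quotient in \eqref{eq:two} tends to $1$ as $\lambda\nearrow\lambda_1$, uniformly in $\Omega$ and in the data.
\end{enumerate}
\end{thm}

Under the hypotheses of \cite[Theorem 2.6]{CGV}, $W$ is locally bounded and $\Phi=P(g+\lambda_*\bM h)$, so we recover their alternative. In class (A), the right-hand side of \eqref{eq:iff} says that $w\to+\infty$ at $\p\Omega$.

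\begin{remark}
The assumption $\lambda_1>0$ excludes no isolated point of $\Sigma$. It is automatic in class (A). In class (B), $\lambda_1=0$ forces $\Sigma=[0,\infty)$. Indeed, the symbol $\Psi$ of $L$ takes every value in $[0,\infty)$, and $\sqrt\Psi$ is even and subadditive. By Plancherel's theorem, for $u,\psi$ in the form domain,
\[
\big|\cE(e^{i\xi\cdot x}u,\psi)-\Psi(\xi)\angles{e^{i\xi\cdot x}u,\psi}\big|
\le\cE(u,u)^{1/2}\big(\cE(\psi,\psi)^{1/2}+\Psi(\xi)^{1/2}\|\psi\|_2\big).
\]
If $\cE(u,u)$ can be arbitrarily small with $\|u\|_2=1$, this gives $\Psi(\xi)\in\Sigma$.
\end{remark}

\subsection{Rate of blow-up}
Let $\cL$ be of class (A), let $\Omega$ be $C^{1,1}$ and assume \eqref{K2}. Let $\sigma$ be the surface measure, which we use to identify functions on $\p\Omega$ with measures. Let $h_{\rm ac}$ be the density of the absolutely continuous part of $h$, and let $D_\gamma u(z)=\lim_{x\to z}u(x)/\delta(x)^\gamma$. Put
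\[
b=1-2s+\gamma,\qquad A_-=\liminf_{\delta(x)\to0}\delta^b\,\bM1,\qquad A_+=\limsup_{\delta(x)\to0}\delta^b\,\bM1 .
\]
For $b>0$, the range of large solutions, we use two facts from \cite[Corollary 4.3 and Theorem 4.13]{AGV}. First, $0<A_-\le A_+<\infty$. Second, $\bM h/\bM1\to h$ uniformly at $\p\Omega$ when $h$ is continuous.

\begin{thm}[Boundary layer and exact rate]\label{thm:rate}
In this setting let $g,h$ be admissible and $b>0$. Put $\theta=b/(b+\gamma)$.
\begin{enumerate}
\item Suppose $A_-=A_+=A$. Let $\lambda_*\in\Sigma$ and $\lambda=\lambda_*\mp t^{b+\gamma}$. For $\sigma$-a.e.\ $z\in\p\Omega$, with inner unit normal $e$, as $t\searrow0$,
\[
t^bv_\lambda(z+t\xi)\longrightarrow A\,h_{\rm ac}(z)(\xi\cdot e)^{-b}\pm D_\gamma\Phi(z)(\xi\cdot e)^\gamma\quad\text{in }L^1_{\rm loc}(\{\xi\cdot e>0\}).
\]
\item Let $g,h\ge0$ be not both zero and $\lambda_*=\lambda_1$. Define
\[
\Theta=\essinf_{\p\Omega}\ h_{\rm ac}^{1-\theta}(D_\gamma\Phi)^\theta,\qquad c_\theta=\theta^{-\theta}(1-\theta)^{\theta-1}.
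\]
As $\lambda\nearrow\lambda_1$, all limit points of $(\lambda_1-\lambda)^\theta\inf_\Omega v_\lambda$ lie between $c_\theta A_-^{1-\theta}\Theta$ and $c_\theta A_+^{1-\theta}\Theta$. In particular, if $A_-=A_+=A$, then
\[
\lim_{\lambda\nearrow\lambda_1}(\lambda_1-\lambda)^\theta\inf_\Omega v_\lambda=c_\theta A^{1-\theta}\Theta .
\]
\end{enumerate}
If instead $b\le0$ and $g,h\ge0$, then $\inf_\Omega v_\lambda$ stays bounded as $\lambda\nearrow\lambda_1$.
\end{thm}

In (2), Fubini's theorem gives $\Phi=\big(\int\varphi_1\,dg+\int D_\gamma\varphi_1\,dh\big)\varphi_1$. Both model operators have $A_-=A_+$, by \cite[Lemma B.1]{CGV} and Appendix \ref{app} respectively:
\begin{align*}
\text{RFL:}&\quad\theta=1-s,&A&=\frac1{\Gamma(s)\Gamma(1+s)};\\
\text{SFL:}&\quad\theta=\frac{2-2s}{3-2s},&A&=\frac{4^{1-s}\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)}.
\end{align*}

\subsection{Notations and organization}
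Functions on $\Omega$ are extended by zero, and $\angles{\cdot,\cdot}$ is the $L^2$ pairing. Unless we say otherwise, inequalities hold a.e.\ and infima are essential. The infimum over a null set is $+\infty$. The kernel of $\bG^l$ is $\cG^{(l)}$, and
\[
\cQ(x,y)=\phi(x)\phi(y)q(x-y).
\]
We often use the elementary inequalities
\begin{equation}\label{eq:q}
q(x-y)\ge c\,q(x)q(y),\qquad q*q\le Cq,\qquad|D^iq|\le C_i\,q .
\end{equation}
Section \ref{sec:ref} contains the estimates for $\cG$, and Section \ref{sec:lin} proves Theorem \ref{thm:lin}. Section \ref{sec:proj} separates the pole of the resolvent. Theorems \ref{thm:blow} and \ref{thm:rate} are proved in Sections \ref{sec:blow} and \ref{sec:rate}.

\section{Estimates for the reference kernel}\label{sec:ref}

\subsection{Iterated kernels}

\begin{prop}\label{prop:kernel}
There is an integer $m\ge2$ such that, for every $\eps>0$,
\begin{equation}\label{eq:kernel}
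\cG^{(m)}\le C\cQ,\qquad\cQ\le C\cG,\qquad\cG^{(2)}\le\eps\cG+C_\eps\cQ,\qquad\bG\omega\le C\omega .
\end{equation}
In class (A) these hold at every point. In class (B), $m$ and the constants depend only on $n,s,\Lambda$ and, for $C_\eps$, on $\eps$.
\end{prop}
In particular $\cG^{(l)}\le C^l\cG$, and $\bG$ is bounded on $L^1(\Omega;\omega)$.

\begin{proof}[Proof in class (A)]
Since $\Omega$ is bounded, the factors $q$ are comparable to $1$. The kernels $\cK^{(l)}(x,y)=\cG^{(l)}(x,y)/(\phi(x)\phi(y))$ compose with respect to $\delta^{2\gamma}dz$. Put
\[
S_r(x,y)=\one_{\{|x-y|<r\}}\,r^{-n}(r+\delta(x))^{-2\gamma}.
\]
As $\delta$ is $1$-Lipschitz, $S_r(x,y)\asymp S_r(y,x)$ and $\int S_r(x,z)\delta(z)^{2\gamma}dz\le C$. Bounding the factor with the larger radius pointwise, we get
\[
\int_\Omega S_r(x,z)S_{r'}(z,y)\delta(z)^{2\gamma}dz\le CS_{2\max\{r,r'\}}(x,y).
\]
Let $D=2\diam\Omega$. By \eqref{K1} and $n>2s$,
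\begin{equation}\label{eq:K}
\cK^{(1)}(x,y)\asymp|x-y|^{2s-n}\big(|x-y|+\delta(x)\big)^{-2\gamma}\asymp\int_0^Dr^{2s-1}S_r(x,y)\,dr .
\end{equation}
This gives the second and fourth inequalities. By induction,
\[
\cK^{(l)}\le C_l\int_0^{2^lD}r^{2sl-1}S_r\,dr .
\]
Since $S_r\le r^{-n-2\gamma}$, the first inequality holds when $2sm>n+2\gamma$. For $l=2$, splitting the integral at a small $r_0$ gives $\cK^{(2)}\le Cr_0^{2s}\cK^{(1)}+C(r_0)$, which is the third.
\end{proof}

In class (B), $-L$ generates a symmetric L\'evy process $X_t$. By \cite{CK} and scaling, its density satisfies
\[
p_t(z)\le C(n,s,\Lambda)\min\{t^{-n/(2s)},\,t|z|^{-\nu}\},\qquad t>0 .
\]
The semigroup $e^{-t\cL}$ is that of the process killed at its exit time $\tau$ from $\Omega$. Its kernel $p^\Omega_t(x,y)\le p_t(x-y)$ is symmetric and satisfies the Chapman--Kolmogorov equations at every point. We take $\cG_{-a}=\int_0^\infty e^{-at}p^\Omega_t\,dt$ for $a\ge0$. With $k=\int_0^\infty e^{-t}p_t\,dt$ we have
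\begin{equation}\label{eq:k}
\cG(x,y)\le k(x-y),\qquad\int k=1,\qquad k(z)\le C|z|^{-\nu},\qquad k*q\le Cq .
\end{equation}
In particular $0<\phi\le1$.

\begin{proof}[Proof in class (B)]
\emph{Step 1.} We show that
\begin{equation}\label{eq:star}
\bG q_y(x)\asymp\phi(x)q_y(x)\qquad\text{for all }x\in\Omega,\ y\in\R^n .
\end{equation}
Let $f=1$ or $f=q_y$, as a function on $\R^n$, and let $F=k*f$. Then $(L+1)F=f$, and $|D^iF|\le C_if$ by \eqref{eq:q} and \eqref{eq:k}. Fix $x\in\Omega$ and a standard cut-off $\eta\in C_c^\infty(B(x,1))$ with $0\le\eta\le1=\eta(x)$. Then $\|\eta F\|_{C^2}\le Cf(x)$, so
\[
|(L+1)(\eta F)|\le Cf(x)\,q_x\quad\text{in }\R^n .
\]
The function $H=(1-\eta)F$ is non-negative and vanishes at $x$. Dynkin's formula gives
\[
\bG\big((L+1)H\big)(x)=H(x)-\mathbf E_x\big[e^{-\tau}H(X_\tau);\,\tau<\infty\big]\le0 .
\]
Hence $\bG f(x)\le Cf(x)\,\bG q_x(x)$. Taking $f=q_y$ and using $q_x\le1$, we get the upper bound in \eqref{eq:star}. Taking $f=1$, we get $\phi(x)\le C\bG q_x(x)$. Since $q_y\ge c\,q_y(x)q_x$, the lower bound follows. In particular $\bG\omega\le\bG q\le C\omega$.

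\emph{Step 2.} Fix an integer $l>n/(2s)$. Then
\[
\cG^{(l)}(x,y)=\frac1{(l-1)!}\int_0^\infty t^{l-1}e^{-t}p^\Omega_t(x,y)\,dt\le Cq(x-y).
\]
Composing with $\cG$ once on each side and using \eqref{eq:star} twice, we obtain $\cG^{(m)}\le C\cQ$ for $m=l+2$.

\emph{Step 3.} Let $j_1=\Lambda^{-1}q\le j$ and $\bJ u=(j_1*u)|_\Omega$. The quadratic form of $\cL+1+\bJ$ is
\[
\frac12\iint(u(x)-u(y))^2(j-j_1)(x-y)\,dx\,dy+(1+\|j_1\|_1)\|u\|_2^2 .
\]
It does not increase when $u$ is replaced by $|u|$. Therefore $\bG'=(\cL+1+\bJ)^{-1}$ preserves positivity. The resolvent identity reads
\[
\bG=\bG'+\bG'\bJ\bG .
\]
Apply it to $q_x|_\Omega$. As $\bJ\bG q_x\le Cq_x$, we find $\bG'q_x\ge c\,\bG q_x\ge c\,\phi q_x$. Now let $f_1,f_2\ge0$ be in $L^2(\Omega)$. By the identity, the last bound and \eqref{eq:star},
\begin{align*}
\angles{\bG f_1,f_2}&\ge\Lambda^{-1}\int_\Omega\bG f_1(z)\,\angles{\bG'q_z,f_2}\,dz\\
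&\ge c\int_\Omega\phi(x)f_2(x)\,\angles{\bG q_x,f_1}\,dx
\ge c\iint\cQ(x,y)f_2(x)f_1(y)\,dx\,dy .
\end{align*}
Thus $\cQ\le C\cG$. Finally, integrating $t\le\eps+\eps^{2-m}t^{m-1}$ against $e^{-t}p_t^\Omega\,dt$ gives $\cG^{(2)}\le\eps\cG+C_\eps\cG^{(m)}$, and Step 2 completes the proof.
\end{proof}

\subsection{Potentials of the data}

\begin{lem}\label{lem:W}
Let $\lambda_1>0$ and let $g,h$ be admissible. Then $W\in L^1(\Omega;\omega)$ and $\bG W\le CW$. In class (B), $a\bG_{-a}W\le W$ for all $a>0$. If $\Omega$ is bounded, then
\begin{equation}\label{eq:GW}
\bG W\le\eps W+C(\cL,\eps)\angles{W,\phi}\phi\qquad\text{for all }\eps>0 .
\end{equation}
\end{lem}

\begin{proof}
In class (A), \eqref{eq:kernel} shows that $u=\cG_0(\cdot,y)$ satisfies
\[
\bG u(x)\le\eps u(x)+C_\eps\phi(x)\frac{u(x')}{\phi(x')}\qquad\text{for all }x,x'\in\Omega .
\]
This passes to $u=\cM(\cdot,z)$ by Fatou's lemma, and then to $u=W$ by integration. Taking $x'=x$ gives $\bG W\le CW$. Averaging in $x'$ against $\phi^2$ gives \eqref{eq:GW}.

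In class (B), the inequality $\int p_t^\Omega(x,x')u(x')\,dx'\le u(x)$ holds for $u=\cG_0(\cdot,y)$. It passes to $W$ in the same way, and so $a\bG_{-a}W\le W$. Splitting the time integral at $t=\eps$, we get $\bG W\le\eps W+C_\eps\bG^mW$, and \eqref{eq:GW} follows from \eqref{eq:kernel}.

In both classes, \eqref{eq:q} and \eqref{eq:kernel} give $\angles{W,\omega}\,\omega\le C\bG W\le CW$. The right-hand side is finite a.e., so $W\in L^1(\Omega;\omega)$.
\end{proof}

\section{General linear theory}\label{sec:lin}

\subsection{Off-diagonal decay}
In this subsection $\cL$ is of class (B), $\lambda\notin\Sigma$ and $|\lambda|\le1$. Put $\mu=1+\lambda$ and $M=1+2/d_\Sigma(\lambda)$. Then $(I-\mu\bG)^{-1}=I+\mu\bG_\lambda$ has norm at most $M$ in $L^2(\Omega)$. With $N$ as in Theorem \ref{thm:lin}, let $\alpha=\nu/(N-1)$. Thus $\alpha=2s$ if $\lambda\in(-\infty,\lambda_1)$ or $s<\frac12$. In the remaining cases $\alpha=1$ if $s>\frac12$, and $\alpha<1$ if $s=\frac12$.

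\begin{lem}\label{lem:loc}
There are $C_0,C\ge1$, depending only on $n,s,\Lambda,N$, with the following property. Let $R=(C_0M)^{1/\alpha}$. If $u\in L^2(\Omega)$ solves $u-\mu\bG u=f$ with $0\le f\le q_y$, then
\[
\|u\|_{L^2(B(z,R))}\le CM\,q\Big(\frac{z-y}R\Big)\qquad\text{for all }z\in\R^n .
\]
\end{lem}

\begin{proof}
For $\eps>0$ let
\[
\rho(z)=q\Big(\frac{z-y}R\Big)+\eps,\qquad X=\sup_z\frac{\|u\|_{L^2(B(z,R))}}{\rho(z)}<\infty .
\]
All constants below are independent of $\eps$ and of $R\ge1$. The values of $\rho$ at points within distance $2R$ are comparable, so $\|u\|_{L^2(B(z,2R))}\le CX\rho(z)$. Also $\|f\|_{L^2(B(z,2R))}\le C\rho(z)$. Indeed, this norm is at most $\|q\|_2$, and it is at most $CR^{n/2}|z-y|^{-\nu}$ when $|z-y|\ge4R$.

Let $p=2$ if $\lambda\in(-\infty,\lambda_1)$, and $p=1$ otherwise. We claim that
\begin{equation}\label{eq:comm}
\int k(\xi)\Big(1\wedge\frac{|\xi|}R\Big)^p\big(\rho(z)+\rho(z+\xi)\big)\,d\xi\le CR^{-\alpha}\rho(z).
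\end{equation}
By \eqref{eq:k}, the region $|\xi|\le R$ contributes at most
\[
C\rho(z)R^{-p}\Big(1+\int_1^Rr^{p-1-2s}dr\Big)\le CR^{-\alpha}\rho(z).
\]
For $|\xi|>R$ we have $k(\xi)\le CR^{-\nu}q(\xi/R)$. By $q*q\le Cq$, this region contributes at most $CR^{-2s}\rho(z)$. As $\alpha\le2s$, the claim follows.

Fix $z$ and put $B=B(z,2R)$. Take an $R^{-1}$-Lipschitz function $\eta$ with $\one_{B(z,R)}\le\eta\le\one_B$. Then
\begin{gather}
(I-\mu\bG)(\eta u)=\eta f+\mu\int_\Omega\cG(\cdot,x')\big(\eta(\cdot)-\eta(x')\big)u(x')\,dx',\label{eq:cut}\\
|\eta(x)-\eta(x+\xi)|\le\Big(1\wedge\frac{|\xi|}R\Big)\big(\one_B(x)+\one_B(x+\xi)\big).\notag
\end{gather}

If $p=1$, Minkowski's inequality and \eqref{eq:comm} bound the $L^2$ norm of the integral in \eqref{eq:cut} by $CR^{-\alpha}X\rho(z)$. Hence $\|\eta u\|_2\le CM(1+R^{-\alpha}X)\rho(z)$.

If $p=2$, then $u$ is real and $I-\mu\bG=(\cL-\lambda)(\cL+1)^{-1}\ge M^{-1}$. Pair \eqref{eq:cut} with $\eta u$ and symmetrise the double integral:
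\begin{align*}
M^{-1}\|\eta u\|_2^2&\le\angles{\eta f,\eta u}+\frac\mu2\iint\cG(x,x')\big(\eta(x)-\eta(x')\big)^2u(x)u(x')\,dx\,dx'\\
&\le CX\rho(z)^2+C\int k(\xi)\Big(1\wedge\frac{|\xi|}R\Big)^2\|u\|_{L^2(B)}\|u\|_{L^2(B+\xi)}\,d\xi\\
&\le C(X+R^{-\alpha}X^2)\rho(z)^2 .
\end{align*}

In both cases, the supremum over $z$ gives $X\le CM(1+R^{-\alpha}X)=CM+CX/C_0$. Choose $C_0=2C$ and let $\eps\to0$.
\end{proof}

\subsection{Global estimates}

\begin{proof}[Proof of Theorem \ref{thm:lin} (1) and (2)]
In class (A) let $\mu=\lambda$. Class (B) is invariant under dilations, with the same $\Lambda$, so there we may assume $a=1$ and keep the notation above. In both cases
\[
\bG_\lambda=\bG(I-\mu\bG)^{-1}=\sum_{l=1}^{2m-1}\mu^{l-1}\bG^l+\mu^{2m-1}\bG^m(I-\mu\bG)^{-1}\bG^m .
\]
By Proposition \ref{prop:kernel}, the kernel of the sum is bounded by $C\cG$. Moreover $\cG^{(m)}(\cdot,y)=C\phi(y)f_y$ with $0\le f_y\le q_y$. Put $u_y=(I-\mu\bG)^{-1}f_y$. The kernel of the last term is a constant multiple of $\phi(x)\phi(y)\int f_xu_y$, so its modulus is at most
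\begin{equation}\label{eq:last}
C\phi(x)\phi(y)\int_\Omega q_x|u_y|\,dz .
\end{equation}
In class (A), the Cauchy--Schwarz inequality bounds \eqref{eq:last} by $C(1+d_\Sigma(\lambda)^{-1})\cQ(x,y)$.

In class (B), we use Lemma \ref{lem:loc} and $q(\xi/R)\le R^\nu q(\xi)$:
\[
\int q_x|u_y|\le C\int_{\R^n}q_x(z)\|u_y\|_{L^2(B(z,1))}\,dz\le CMR^\nu(q*q)(x-y)\le CM^Nq(x-y).
\]
So \eqref{eq:last} is at most $CM^N\cQ(x,y)$. In both classes we conclude by $\cQ\le C\cG$.
\end{proof}

For $0\le\lambda<\lambda_1$, the series $\bG_\lambda=\sum_{l\ge0}\lambda^l\bG_0^{l+1}$ gives $\cG_\lambda\ge\cG_0$. Taking $a=\lambda_1$ in \eqref{eq:lin} and using $\cG_{-a}\le\cG_0$, we obtain \eqref{eq:sharp}.

\subsection{Optimality of the exponent}
In this subsection $L=(-\Delta)^s$ and $j(z)=C_{n,s}|z|^{-\nu}$. We write $\cL_D$ and $\lambda_1(D)$ for the operator and the first eigenvalue in a set $D$. We first build large sets with a spread-out ground state, and then couple them in a chain.

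\begin{lem}\label{lem:blob}
There are $c,C_1>0$ such that, for all large $\rho$, some finite union of balls $D\subset B(0,C_1\rho)$ has $\lambda_1(D)=1$ and an $L^2$-normalised first eigenfunction $\varphi\ge0$ with $\|\varphi\|_1^2\ge c\rho^n$.
\end{lem}

\begin{proof}
Let $\psi\ge0$ be the first Dirichlet eigenfunction of $(-\Delta)^s$ on the ball $B=B(0,\frac14)$ of the torus $\R^n/\mathbb Z^n$, with eigenvalue $\lambda_0>0$. On $B$ this operator is $\cL_B$ minus the integral operator with the bounded kernel $\sum_{i\in\mathbb Z^n\setminus\{0\}}j(x-y-i)$. The usual bootstrap therefore shows that $\psi$ is bounded. Normalise $\psi\le1$ and regard it as a periodic function on $\R^n$. Let
\[
D=\bigcup_{i\in\mathbb Z^n,\ |i|\le3\rho}(B+i).
\]
Then $\cE(\psi,\chi)=\lambda_0\angles{\psi,\chi}$ for all $\chi$ in the form domain of $\cL_D$.

Take a $\rho^{-1}$-Lipschitz $\eta$ with $\one_{B(0,\rho)}\le\eta\le\one_{B(0,2\rho)}$. The choice $\chi=\eta^2\psi$ gives
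\[
\cE(\eta\psi,\eta\psi)-\lambda_0\|\eta\psi\|_2^2=\frac12\iint(\eta(x)-\eta(y))^2\psi(x)\psi(y)j(x-y)\,dx\,dy\le C\rho^{n-2s}.
\]
Since $\|\eta\psi\|_2^2\ge c\rho^n$, we get $\lambda_1(D)\le\lambda_0+C\rho^{-2s}$.

For large $\ell$ let $j_\ell=C_{n,s}\ell^{-\nu}\one_{B(0,\ell)}\le j$, so that $j_\ell*\psi\ge c\ell^{-2s}$. As in Step 3 of Proposition \ref{prop:kernel}, the form $\cE'(u,v)=\cE(u,v)+\angles{j_\ell*u,v}$ does not increase under $u\mapsto|u|$. On $D$ it therefore has a first eigenfunction $\chi\ge0$, with eigenvalue $\lambda'$. Since $j_\ell\le j$, we have $\cE'(\psi\one_{\R^n\setminus D},\chi)\le0$. Hence
\[
\lambda'\angles{\psi,\chi}=\cE'(\psi\one_D,\chi)\ge\cE'(\psi,\chi)\ge\lambda_0\angles{\psi,\chi}+c\ell^{-2s}\|\chi\|_1 .
\]
Thus $\lambda'\ge\lambda_0+c\ell^{-2s}$. Testing $\cE'$ with the first eigenfunction $\varphi$ of $\cL_D$ yields
\[
\lambda_0+c\ell^{-2s}\le\lambda_1(D)+C\ell^{-\nu}\|\varphi\|_1^2 .
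\]
Letting $\ell\to\infty$ shows $\lambda_1(D)\ge\lambda_0$. Taking $\ell=\eps\rho$ with a small fixed $\eps$ shows $\|\varphi\|_1^2\ge c\rho^n$. A dilation by a factor comparable to $1$ makes $\lambda_1(D)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin} (3)]
Fix an integer $K\ge1$. Constants may depend on $K$, and $R\to\infty$. Put
\[
d=R^{-2s},\qquad\vartheta=\frac n{n+4s},\qquad R_i=R^{1-\vartheta^i}\quad(0\le i\le K).
\]
Then $1=R_0\ll R_1\ll\dots\ll R_K\ll R$, and the choice of $\vartheta$ gives
\begin{equation}\label{eq:scales}
(R_{i-1}R_i)^{n/2}R_i^{-\nu}=d\qquad(1\le i\le K).
\end{equation}
Let $D_0$ be a ball with $\lambda_1(D_0)=1$. For $i\ge1$ let $D_i$ be given by Lemma \ref{lem:blob} with $\rho=R_i$. After enlarging $C_1$ and translating, $D_i\subset B(2C_1R_ie_1,C_1R_i)$. Put $D_i'=D_i+Re_1$, and let $\Omega$ be the union of these $2K+2$ pieces.

For $i<l$, points of $D_i$ and $D_l$ are at distance comparable to $R_l$, and likewise for $D_i'$ and $D_l'$. Points of a primed and an unprimed piece are at distance comparable to $R$. We have $\cL_\Omega=\cL^\oplus-\bJ$, where $\cL^\oplus$ is the direct sum of the operators of the pieces, and $\bJ$ has kernel $j(x-y)$ for $x,y$ in different pieces and $0$ otherwise. By \eqref{eq:scales} and $R_K^nR^{-\nu}\le d$, the Hilbert--Schmidt norm of $\bJ$ is at most $C_2d$. Hence $1-C_2d\le\lambda_1(\Omega)\le1$.

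Let $\lambda=1-2C_2d$, so that $1-\lambda/\lambda_1(\Omega)\ge C_2d$. The operator $\bB=(\cL^\oplus-\lambda)^{-1}$ preserves positivity and $\|\bJ\bB\|\le\frac12$. Therefore
\[
\bG_\lambda=\sum_{l\ge0}\bB(\bJ\bB)^l,
\]
and every term preserves positivity. By the spectral theorem and Lemma \ref{lem:blob}, $\angles{\bB\one_{D_i},\one_{D_i}}\ge cR_i^n/d$. In the term $l=2K+1$, keep only the path $D_0,D_1,\dots,D_K,D_K',\dots,D_0'$. Using \eqref{eq:scales}, we get
\[
\angles{\bG_\lambda\one_{D_0},\one_{D_0'}}\ge cR^{-\nu}\Big(\prod_{i=1}^KR_i^{-\nu}\prod_{i=0}^K\frac{R_i^n}d\Big)^2=cR^{-\nu}\frac{R_K^n}{d^2}.
\]
On the other hand, \eqref{eq:lin} gives $\cG_0\le C\cG_{-1}$, because $\lambda_1(\Omega)\ge\frac12$. So $\angles{\bG_0\one_{D_0},\one_{D_0'}}\le CR^{-\nu}$ by \eqref{eq:k}.

If \eqref{eq:sharp} holds with $N$ in place of $N_0$, then $R_K^nd^{-2}\le Cd^{-N}$ as $R\to\infty$. This means $N\ge2+(1-\vartheta^K)\frac n{2s}$. Since $K$ is arbitrary, $N\ge N_0$.
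\end{proof}

\section{Projected linear theory}\label{sec:proj}

From now on $\lambda_1>0$. The space $L^2(\Omega)$ is densely embedded in $L^1(\Omega;\omega)$. Hence an operator $T$ with $|Tf|\le C\bG|f|$ on $L^2(\Omega)$ extends continuously to $L^1(\Omega;\omega)$. The pointwise bound, and all algebraic identities between such operators, persist. By Theorem \ref{thm:lin} with $a=\max\{1,|\lambda|\}$, this applies to every $\bG_\lambda$ with $\lambda\notin\Sigma$.

\begin{prop}[Regular part of the resolvent]\label{prop:proj}
Let $\lambda_*$ be an isolated point of $\Sigma$. The family
\[
\bS_\lambda=\lambda\bG_\lambda-\frac{\lambda_*}{\lambda_*-\lambda}P
\]
extends to $\lambda=\lambda_*$. For $|\lambda-\lambda_*|\le d_*/4$ and $f\in L^1(\Omega;\omega)$,
\[
|Pf|\le\bD|f|,\qquad|\bS_\lambda f|\le\bD|f|,\qquad|(\bS_\lambda-\bS_{\lambda_*})f|\le\frac{|\lambda-\lambda_*|}{d_*}\,\bD|f| .
\]
Here $\bD=C(\cL,\lambda_*)\bG_0$ in class (A), and
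\[
\bD=C(n,s,\Lambda,N_1)(\lambda_*/d_*)^{N_1}\lambda_*\bG_{-2\lambda_*}\qquad\text{in class (B)}.
\]
\end{prop}

\begin{proof}
On the circle $|\zeta-\lambda_*|=d_*/2$ we have $d_\Sigma(\zeta)\ge d_*/2$ and $\lambda_*/2\le|\zeta|\le2\lambda_*$. Theorem \ref{thm:lin} with $a=2\lambda_*$ gives $|\zeta\bG_\zeta f|\le\frac14\bD|f|$ there. By the spectral theorem, $\bS_\zeta$ is holomorphic in $|\zeta-\lambda_*|<d_*$ as an operator on $L^2(\Omega)$, and
\[
P=-\frac1{2\pi i}\oint\bG_\zeta\,d\zeta,\qquad\bS_\lambda=\frac1{2\pi i}\oint\frac{\zeta\bG_\zeta}{\zeta-\lambda}\,d\zeta .
\]
In the second formula the pole does not contribute, since $\oint(\lambda_*-\zeta)^{-1}(\zeta-\lambda)^{-1}d\zeta=0$. As $|\zeta-\lambda|\ge d_*/4$, the three bounds follow for $f\in L^2(\Omega)$. They extend by density.
\end{proof}

\begin{lem}\label{lem:eigen}
If $\lambda_*$ has finite multiplicity, then $P$ maps $L^1(\Omega;\omega)$ onto its $L^2$ eigenspace $E$, and $|\varphi|\le C(\varphi)\omega$ for $\varphi\in E$. If $\lambda_1$ is isolated, it is simple and $\varphi_1\asymp\omega$.
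\end{lem}

\begin{proof}
A finite-dimensional $E$ is closed in $L^1(\Omega;\omega)$, which gives the first claim. All norms on $E$ are equivalent, so $|\angles{f,\varphi}|=|\angles{Pf,\varphi}|\le C\|f\omega\|_1$ for $f\in L^2(\Omega)$. Thus $|\varphi|\le C\omega$. Since $\cG(x,y)\ge c\,\omega(x)\omega(y)>0$, the Perron--Frobenius theorem shows that an isolated $\lambda_1$ is simple with $\varphi_1>0$. As $\varphi_1$ is a multiple of $\bG\varphi_1$, also $\varphi_1\ge c\,\omega$.
\end{proof}
For the RFL with discrete spectrum, the estimate for $\varphi_1$ is due to Kwa\'snicki \cite{Kw}.

\section{Inhomogeneous eigenvalue problem}\label{sec:blow}

\begin{proof}[Proof of Theorem \ref{thm:blow}]
(1) The operators $I-\lambda\bG_0$ and $I+\lambda\bG_\lambda$ are inverse to each other on $L^2(\Omega)$, hence on $L^1(\Omega;\omega)$. By Lemma \ref{lem:W}, $w$ belongs to this space and $|\bG_\lambda w|\le C\bG W\le CW$.

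\smallskip
(2) Formula \eqref{eq:exp} holds with $r_\lambda=\bS_\lambda w$. Proposition \ref{prop:proj} and Lemma \ref{lem:W} give $|r_\lambda|\le\bD W\le C_*W$. In class (B) the last step uses only $2\lambda_*\bG_{-2\lambda_*}W\le W$, so $C_*$ has the stated form. Since also $\bD W\le C(\cL,\lambda_*)\bG W$, estimate \eqref{eq:small} follows from \eqref{eq:GW}.

\smallskip
(3) Suppose $\Phi=0$ and put $v_*=w+\bS_{\lambda_*}w$. Proposition \ref{prop:proj} gives the bound on $v_\lambda-v_*$. In particular $v_\lambda\to v_*$ in $L^1(\Omega;\omega)$, so $v_*=\lambda_*\bG_0v_*+w$. We have $\lambda_*\bG_0P=\lambda_*P\bG_0=P$, so every $u$ in the range of $P$ solves $u=\lambda_*\bG_0u$. Conversely, a solution of this equation satisfies $(I-\lambda\bG_0)u=(1-\lambda/\lambda_*)u$. Hence
\[
u=\Big(1-\frac\lambda{\lambda_*}\Big)(u+\lambda\bG_\lambda u)\longrightarrow Pu\qquad\text{as }\lambda\to\lambda_* .
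\]
This proves (a).

If $v$ is a solution for $\lambda=\lambda_*$, applying $P$ gives $Pv=Pv+Pw$, so $\Phi=0$. The behaviour on $\{\Phi\ne0\}$ and on $\{\Phi=0\}$ follows from \eqref{eq:exp}, because $W<\infty$ a.e.

For the last assertion of (b), Lemma \ref{lem:eigen} shows that $\Phi\in H^s(\R^n)$ is a weak solution of $(-\Delta)^s\Phi=\lambda_*\Phi$ in $\Omega$. If such a solution vanishes on a subset of positive measure of a ball in $\Omega$, it vanishes in that ball. This is proved in \cite{FF} for $n>2s$ and in \cite{GRSU} for $s\ge\frac14$, which together cover all cases. Then $\Phi=(-\Delta)^s\Phi=0$ in the ball, and so $\Phi\equiv0$ by \cite[Theorem 1.2]{GSU}. Thus $\{\Phi=0\}$ is null in $\Omega$ when $\Phi\ne0$.

\smallskip
(4) Here $\Phi=\lambda_1\angles{w,\varphi_1}\varphi_1>0$ and $W=w$. Put $V_\lambda=w+\Phi/(\lambda_1-\lambda)$. By \eqref{eq:exp}, $|v_\lambda-V_\lambda|\le C_*w$. Moreover $w\le V_\lambda$, and $w\le v_\lambda$ because $\cG_\lambda\ge0$. This gives \eqref{eq:two}.

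Let $w_t=\inf_{\{\varphi_1<t\}}w$ and $c_1=\lambda_1\angles{w,\varphi_1}$. For every $t>0$,
\[
w_t\wedge\frac{c_1t}{\lambda_1-\lambda}\le\inf_\Omega V_\lambda\le w_t+\frac{c_1t}{\lambda_1-\lambda}.
\]
On the left let $\lambda\nearrow\lambda_1$ and then $t\searrow0$. On the right let $t\searrow0$ first. We obtain
\begin{equation}\label{eq:limV}
\lim_{\lambda\nearrow\lambda_1}\inf_\Omega V_\lambda=\lim_{t\searrow0}w_t,
\end{equation}
and \eqref{eq:iff} follows from \eqref{eq:two}.

If $\Omega$ is bounded, then $\phi\asymp\varphi_1$ by Lemma \ref{lem:eigen}. So \eqref{eq:small} gives
\[
|v_\lambda-V_\lambda|\le\eps w+C_\eps\Phi\le\max\{\eps,\,C_\eps(\lambda_1-\lambda)\}\,V_\lambda,
\]
with $C_\eps$ independent of the data. This proves the last assertion.
\end{proof}

\section{The rate of blow-up}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Put $\beta=b+\gamma$, so that $n-2s+2\gamma=n-1+\beta$. We assume $b>0$ in Steps 3--5.

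\smallskip
\emph{Step 1. The normal derivative of $\Phi$.} We have $|\Phi|\le C\delta^\gamma$, and we use the representative $\Phi=\lambda_*\bG_0\Phi$. By \eqref{eq:K},
\[
\delta(x)^{-\gamma}\cG_0(x,y)|\Phi(y)|\le C|x-y|^{2s-n},
\]
which is uniformly integrable in $y$. By \eqref{K2} and Vitali's theorem, $D_\gamma\Phi(z)$ exists at every $z\in\p\Omega$. The limit is unrestricted, so $D_\gamma\Phi$ is continuous on $\p\Omega$. In part (2) it is positive, since $\varphi_1\asymp\delta^\gamma$.

\smallskip
\emph{Step 2. Averages of $w$ near a typical boundary point.} By \eqref{eq:K} and admissibility, $\fm=\delta^\gamma g+h$ is a finite measure on $\overline\Omega$, and
\[
w(x)=\int_{\overline\Omega}H(x,y)\,d\fm(y),\qquad 0\le H(x,y)\le\frac{C\delta(x)^\gamma}{|x-y|^{n-2s}(|x-y|+\delta(x))^{2\gamma}} .
\]
Here $H(x,y)=\cG_0(x,y)/\delta(y)^\gamma$ for $y\in\Omega$, and $H=\cM$ for $y\in\p\Omega$. By the Lebesgue--Besicovitch theorem, for $\sigma$-a.e.\ $z$ the measure $\fm_z=|\fm-h_{\rm ac}(z)\sigma|$ satisfies $\fm_z(B(z,r))=o(r^{n-1})$.

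Fix such a $z$ and a closed ball $U\subset\{\xi\cdot e>0\}$. Then $\delta(z+t\xi)/t\to\xi\cdot e$ uniformly on $U$. For small $t$,
\begin{equation}\label{eq:H}
\int_UH(z+t\xi,y)\,d\xi\le\frac{C_Ut^\gamma}{(t+|y-z|)^{n-1+\beta}} .
\end{equation}
Indeed, if $|y-z|$ exceeds a large multiple of $t$, the integrand itself obeys this bound. Otherwise it is at most $Ct^{-\gamma}|z+t\xi-y|^{2s-n}$, and we integrate in $\xi$.

\smallskip
\emph{Step 3. The boundary layer.} Summing \eqref{eq:H} over dyadic annuli gives
\[
t^b\int_U|w-h_{\rm ac}(z)\bM1|(z+t\xi)\,d\xi\le C_U\sum_{i\ge0}2^{-i\beta}\frac{\fm_z(B(z,2^it))}{(2^it)^{n-1}}\longrightarrow0,
\]
by dominated convergence. The same computation with $|\fm|$ shows that $t^b\int_UW(z+t\xi)\,d\xi$ stays bounded. Hence \eqref{eq:small} gives $t^b\int_U|r_\lambda(z+t\xi)|\,d\xi\to0$. Since $\lambda_*-\lambda=\pm t^\beta$, \eqref{eq:exp} and Step 1 yield
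\begin{equation}\label{eq:layer}
t^bv_\lambda(z+t\xi)=h_{\rm ac}(z)\,t^b\,\bM1(z+t\xi)\pm D_\gamma\Phi(z)(\xi\cdot e)^\gamma+o(1)\quad\text{in }L^1(U).
\end{equation}
This proves (1).

\smallskip
\emph{Step 4. Upper bound in (2).} Now $t^b=(\lambda_1-\lambda)^\theta$. The infimum of $v_\lambda$ is at most its mean over $z+tU$. Use \eqref{eq:layer}, and then shrink $U$ to a point $re$ with $r>0$:
\[
\limsup_{\lambda\nearrow\lambda_1}(\lambda_1-\lambda)^\theta\inf_\Omega v_\lambda\le A_+h_{\rm ac}(z)r^{-b}+D_\gamma\Phi(z)r^\gamma .
\]
The infimum over $r$ of the right-hand side is $c_\theta(A_+h_{\rm ac}(z))^{1-\theta}D_\gamma\Phi(z)^\theta$. Taking the essential infimum over $z$ gives $c_\theta A_+^{1-\theta}\Theta$.

\smallskip
\emph{Step 5. Lower bound in (2).} By Theorem \ref{thm:blow}(4), we may replace $v_\lambda$ by $V_\lambda=w+\Phi/(\lambda_1-\lambda)$. Define the continuous function $h_0\ge0$ by $h_0^{1-\theta}(D_\gamma\Phi)^\theta=\Theta$. Then $h\ge h_0\sigma$, so $w\ge\bM h_0$. Since $b(1-\theta)=\gamma\theta$, the weighted arithmetic--geometric mean inequality gives
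\[
(\lambda_1-\lambda)^\theta V_\lambda\ge c_\theta w^{1-\theta}\Phi^\theta\ge c_\theta(\delta^b\,\bM h_0)^{1-\theta}(\Phi/\delta^\gamma)^\theta .
\]
The right-hand side does not depend on $\lambda$, and its lower limit as $\delta\to0$ is at least $c_\theta A_-^{1-\theta}\Theta$. On each set $\{\delta\ge\eps\}$, the left-hand side is at least $c_\eps(\lambda_1-\lambda)^{\theta-1}$, which tends to $+\infty$. This proves (2).

\smallskip
\emph{Step 6. The case $b\le0$.} Since $\Omega$ is bounded and $\beta\le\gamma$, \eqref{eq:H} holds with $\gamma$ in place of $\beta$. The dyadic sum then shows that $\int_Uw(z+t\xi)\,d\xi$ stays bounded as $t\to0$. So the limit in \eqref{eq:limV} is finite, and $\inf_\Omega v_\lambda$ is bounded by \eqref{eq:two}.
\end{proof}

\section*{Comments, extensions and open problems}

$\bullet$ The exponent in \eqref{eq:lin} is optimal for $\lambda<\lambda_1$ and every $s$. On the whole resolvent set it is optimal for $s<\frac12$, and up to the endpoint for $s=\frac12$. For $s>\frac12$ we have only shown that the best exponent on the whole resolvent set lies between $2+\frac n{2s}$ and $n+2s+1$. We do not claim that the power of $\lambda_*/d_*$ in $C_*$ is optimal.

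$\bullet$ If $\essinf h_{\rm ac}=0$, any global blow-up is slower than $(\lambda_1-\lambda)^{-\theta}$. Its rate is still that of $\inf_\Omega\big(w+\Phi/(\lambda_1-\lambda)\big)$, by Theorem \ref{thm:blow}(4).

$\bullet$ The strip shows that the SFL needs some condition on $\Omega$. We do not know a geometric description of the sets on which it satisfies $|\cG_\lambda|\le C_\lambda\cG_0$ for all $\lambda\notin\Sigma$.

\appendix
\section{The constant $A$ for the spectral fractional Laplacian}\label{app}

Let $\tau$ be the exit time from $\Omega$ of the Brownian motion generated by $\Delta$. The Martin kernel of the SFL is the integral against $t^{s-1}dt/\Gamma(s)$ of the inner normal derivative of the Dirichlet heat kernel \cite{AD}. The integral of that derivative over $\p\Omega$ is the density of $\tau$. Since $b=2-2s$,
\[
\delta(x)^b\,\bM1(x)=\frac1{\Gamma(s)}\,\mathbf E_x\big[(\tau/\delta(x)^2)^{s-1}\big].
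\]
By scaling and the interior and exterior ball conditions, $\tau/\delta(x)^2$ converges in law, as $\delta(x)\to0$, to the exit time from a half-space starting at distance $1$. It also stochastically dominates the exit time from the unit ball starting at the centre, which has negative moments of all orders. Hence the expectations converge, and
\[
A=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\frac{e^{-1/(4t)}}{\sqrt{4\pi}\,t^{3/2}}\,dt=\frac{4^{1-s}\Gamma(\frac32-s)}{\sqrt\pi\,\Gamma(s)} .
\]

\end{document}
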